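\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\rmI}{\mathrm{I}}
\newcommand{\rmT}{\mathrm{T}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\abs}[1]{|{#1}|}
\newcommand{\set}[1]{\{{#1}\}}
\newcommand{\norm}[1]{\|{#1}\|}
\newcommand{\ip}[2]{\langle{#1},{#2}\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Constructing equiangular frames of a given spectrum}
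\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Three quantities govern most applications of a finite frame: the spectrum of its frame operator, the lengths of its vectors, and the angles between them. The Schur-Horn Theorem settles how the first two interact. In particular, every spectrum is attained by an equal norm frame. We consider the problem of making the angles equal as well. This problem can be heavily overdetermined, and for a fixed number of vectors it often has no solution. We show that every obstruction disappears once the eigenvalues are repeated. For each $n$ there are infinitely many $m$ such that \emph{every} list of $n$ real numbers, with each entry repeated $m$ times, is the spectrum of a complex self-adjoint matrix whose diagonal is constant and whose off-diagonal entries have constant modulus. Thus, up to repetition, every positive spectrum and every admissible redundancy are realized by an equiangular frame, and this frame has the least coherence that its spectrum allows. No arithmetic or genericity hypothesis is needed. The proof first builds a sparse matrix that has the given spectrum and an adjustable diagonal, and then glues copies of it along a graph decomposition, using a signature matrix with a special eigenbasis.
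\end{abstract}

\section{Introduction}

A sequence of vectors $F=\set{f_j}_{j=1}^N$ in $\bbC^M$ is a \textit{frame} if it spans $\bbC^M$. We regard $F$ as an $M\times N$ matrix. Its \textit{frame operator} is $FF^*$, and its \textit{Gram matrix} $F^*F$ has the same spectrum, padded with $N-M$ zeros. The frame is \textit{tight} if $FF^*$ is a multiple of the identity. It is \textit{equiangular} if its vectors have a common norm and $\abs{\ip{f_j}{f_k}}$ takes a single value over all $j\neq k$.

Equiangularity matters because of \textit{coherence}. If the $f_j$'s have unit norm and $FF^*$ has eigenvalues $\lambda_1,\dotsc,\lambda_M$, then computing $\Tr[(F^*F)^2]$ in two ways gives
\begin{equation}
\label{eq.welch}
\max_{j\neq k}\abs{\ip{f_j}{f_k}}^2\geq\frac{\lambda_1^2+\dots+\lambda_M^2-N}{N(N-1)},
\end{equation}
with equality exactly when $F$ is equiangular. The right-hand side is smallest for tight frames, where it is the Welch bound~\cite{Welch}. A frame that attains the Welch bound is an \textit{equiangular tight frame} (ETF).

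When angles are ignored, frame design is completely understood. The Schur-Horn Theorem~\cite{Horn} says that a spectrum and a set of squared lengths are compatible if and only if the former majorizes the latter. Cahill, Fickus, Mixon, Poteet and Strawn~\cite{CFMPS} went on to construct all frames with such data by means of eigensteps, and named the search for equiangular frames as one of their motivations. This leads to the next question: which spectra belong to equiangular frames?

Work on this question has centered on tight frames. ETFs have been built from conference matrices~\cite{SH}, difference sets~\cite{XZG}, Steiner systems~\cite{GS,FMT} and group divisible designs~\cite{FJ}, and redundancy two has received particular attention~\cite{FI,Glazyrin}. There are also obstructions. Gerzon's bound requires $N\leq M^2$ when $M>1$, and the range $M^2-M+1<N<M^2$ was recently excluded~\cite{FJM}. Since a tight spectrum is determined by $M$ and $N$, these results concern only countably many spectra.

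Counting parameters suggests that most spectra of high redundancy should be out of reach. The self-adjoint $N\times N$ matrices with given eigenvalues of multiplicities $N_1,N_2,\dotsc$ form a manifold of dimension $N^2-\sum_kN_k^2$, whereas equiangularity imposes about $N^2/2$ equations. Once the redundancy $N/M$ exceeds $2+\sqrt2$, the zero eigenvalue alone makes a large system overdetermined. Repeating every eigenvalue leaves these proportions unchanged. Nevertheless, we prove that repetition is all that is needed.

\begin{theorem}
\label{thm.main}
For every $n\geq2$, there are infinitely many positive integers $m$ with the following property. For any real numbers $\lambda_1,\dotsc,\lambda_n$, there exists a complex self-adjoint $mn\times mn$ matrix whose diagonal is constant, whose off-diagonal entries have constant modulus, and whose spectrum consists of $m$ copies of each of $\lambda_1,\dotsc,\lambda_n$.
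\end{theorem}

Note that $m$ does not depend on the $\lambda_k$'s, so a single size accommodates a continuum of spectra. Padding a positive spectrum with zeros and factoring the resulting matrix as $F^*F$ gives the following.

\begin{corollary}
\label{cor.frames}
Let $n$ and $m$ be as in Theorem~\ref{thm.main}. For any $d\leq n$ and any positive definite $d\times d$ matrix $S$ of trace $n$, there is an equiangular frame of $mn$ unit vectors in $\bbC^{md}$ whose frame operator is $S\otimes\rmI_m$. It attains~\eqref{eq.welch}, and so has minimal coherence among all unit norm frames with this frame operator.
\end{corollary}

\begin{example}
The running example of~\cite{CFMPS} is the family of $3\times5$ unit norm tight frames. None of them is equiangular, since its Naimark complement would give five equiangular lines in $\bbC^2$, contrary to Gerzon's bound. Thus $m=1$ is impossible for $n=5$. By Corollary~\ref{cor.frames}, there is an $m$ for which $3m\times5m$ equiangular frames realize every positive triple $(\lambda_1,\lambda_2,\lambda_3)$ of sum $5$. The triple $(\frac53,\frac53,\frac53)$ gives an ETF.
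\end{example}

The other features of the statement are also forced. The matrices must be complex, since real equiangular frames of a given size have only finitely many sign patterns. The lengths must be equal if all spectra are to be allowed. Indeed, suppose $FF^*=A\rmI$, the $f_j$'s are nonzero, and $\abs{\ip{f_j}{f_k}}=\alpha\norm{f_j}\norm{f_k}$ for $j\neq k$, with $\alpha<1$. Then $A=(1-\alpha^2)\norm{f_j}^2+\alpha^2\sum_k\norm{f_k}^2$ for every $j$. On the other hand, the values of $m$ that our proof provides are enormous. We do not determine the least one, and Theorem~\ref{thm.main} does not decide existence for any size fixed in advance.

The closest antecedent of our method is the Steiner construction~\cite{GS,FMT}, together with its extension in~\cite{FJ}. There, a small matrix is placed on each block of a design, and the coordinates that meet at a point are mixed by a Hadamard matrix. This equalizes the entries between distinct points. The entries within a point then have the right modulus because of a numerical coincidence, which a general spectrum does not supply. We replace that coincidence with a continuous adjustment. In Section~2, we reduce Theorem~\ref{thm.main} to the existence of two kinds of matrices. The first, built in Section~3, has the given spectrum and an adjustable diagonal. The second, built in Section~4, is independent of the spectrum and dictates the adjustment. Two technical lemmas are proved in the appendix.

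\section{Assembling equiangular matrices}

In this section we derive Theorem~\ref{thm.main} from Theorems~\ref{thm.patch} and~\ref{thm.bundled} below. The theorem is trivial for a constant list, and is unaffected by shifting and scaling. We may therefore assume that $\lambda=(\lambda_1,\dotsc,\lambda_n)$ lies in the compact set
\begin{equation*}
\Lambda_n:=\Bigl\{\lambda\in\bbR^n:\ \sum_k\lambda_k=0,\ \sum_k\lambda_k^2=n\Bigr\}.
\end{equation*}
We say a self-adjoint matrix \textit{carries} $\lambda$ if its spectrum is the list $\lambda$ repeated some number of times. This property is preserved by direct sums, unitary conjugation and entrywise complex conjugation. We write $[t]:=\set{1,\dotsc,t}$.

\begin{definition}
\label{def.patch}
Let $\Gamma$ be a graph and let $y\in\bbR^t$. A \textit{$(\Gamma,y)$-patch} is a self-adjoint matrix $Z$ made of $t\times t$ blocks $Z_{x,x'}$, indexed by the vertices of $\Gamma$, such that:
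\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item $Z_{x,x}=\diag(y)$ for every $x$;
\item $Z_{x,x'}=0$ whenever $x$ and $x'$ are distinct and nonadjacent;
\item for some $\rho\geq0$, we have $\abs{\sigma^\rmT Z_{x,x'}\sigma'}=\rho$ for all edges $\set{x,x'}$ and all $\sigma,\sigma'\in\set{\pm1}^t$.
\end{enumerate}
\end{definition}

\begin{theorem}
\label{thm.patch}
Let $n\geq2$ and let $t\geq2$ be a power of two. There exist $\delta>0$ and a regular graph $\Gamma$ of positive degree, whose number of vertices is $n(2n)!$ times a power of two, with the following property. For every $\lambda\in\Lambda_n$ and every $y\in\bbR^t$ with $\sum_\ell y_\ell=0$ and $\norm{y}<\delta$, some $(\Gamma,y)$-patch carries $\lambda$.
\end{theorem}

A \textit{signature matrix}~\cite{HP} is a self-adjoint matrix with zero diagonal whose other entries have modulus one. A vector is \textit{unimodular} if all of its entries have modulus one.

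\begin{definition}
A signature matrix $A$ of order $gt$ \textit{has $g$ bundles of size $t$} if there exist $\eta\in\bbR^t$ and an orthogonal basis $\set{h_{r,\ell}}_{r\in[g],\,\ell\in[t]}$ of unimodular vectors such that, for all $r$ and $\ell$:
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item $Ah_{r,\ell}=\eta_\ell h_{r,\ell}$;
\item every entry of $h_{r,\ell}$ is $\pm1$ times the corresponding entry of $h_{r,1}$.
\end{enumerate}
\end{definition}

\begin{theorem}
\label{thm.bundled}
Let $b\geq1$ and $u=4^b-1$. There is a power of two $t\geq2$ such that, for every $L\geq1$, some signature matrix has $2^{2bL-1}u$ bundles of size $t$.
\end{theorem}

Two aspects of these statements keep the argument from being circular. In Theorem~\ref{thm.patch}, the odd part of the number of vertices is independent of $t$. In Theorem~\ref{thm.bundled}, $t$ is independent of $L$.

We use three results from the literature.
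\begin{itemize}
\item \textit{Wilson's theorem}~\cite{Wilson}. Let $\Gamma$ be a $\Delta$-regular graph on $v$ vertices, $\Delta\geq1$. For all sufficiently large $p$ such that $\Delta\mid p-1$ and $v\Delta\mid p(p-1)$, the edges of the complete graph on $p$ points can be partitioned into copies of $\Gamma$.
\item \textit{Seberry's theorem}~\cite{Seberry}. For every positive integer $u$, a real Hadamard matrix of order $2^ku$ exists for all sufficiently large $k$.
\item \textit{Real unbiased bases}~\cite{CS,CCKS}. If $q\geq4$ is a power of four, there exist real orthogonal $q\times q$ matrices $B_1,\dotsc,B_{q/2+1}$ such that all entries of $B_a^\rmT B_b^{}$ are $\pm q^{-1/2}$ whenever $a\neq b$.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
Choose $b$ so that the odd part of $n(2n)!$ divides $u=4^b-1$. Take $t$ from Theorem~\ref{thm.bundled}, and then take $\Gamma$ and $\delta$ from Theorem~\ref{thm.patch}. Say $\Gamma$ has $v$ vertices and degree $\Delta$. For a large integer $L$, put
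\begin{equation*}
g:=2^{2bL-1}u,\qquad B:=gt,\qquad p:=\Delta g+1,\qquad N:=pB,\qquad c:=(N-1)^{-1/2}.
\end{equation*}
None of these numbers depends on $\lambda$. For large $L$ we have $v\mid g$, and so Wilson's theorem partitions the edges of the complete graph on $[p]$ into copies of $\Gamma$. Every point lies in exactly $(p-1)/\Delta=g$ copies.

Let $A$ be a signature matrix with $g$ bundles of size $t$. From $\Tr A=0$ and $\Tr A^2=B(B-1)$ we get $\sum_\ell\eta_\ell=0$ and $\norm{\eta}^2=t(B-1)$. Let $y:=c\eta$. Then $\norm{y}^2=t(B-1)/(N-1)\leq t/p$, which is less than $\delta^2$ for large $L$. Hence, given $\lambda\in\Lambda_n$, there is a $(\Gamma,y)$-patch $Z$ that carries $\lambda$.

We first compute its constant $\rho$. Squaring Definition~\ref{def.patch}(iii) and averaging over $\sigma$ and $\sigma'$ shows that each edge block has Frobenius norm $\rho$. Since $Z$ has order $vt$ and its eigenvalues have mean square one, $vt=\Tr Z^2=v\norm{y}^2+v\Delta\rho^2$. Thus
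\begin{equation}
\label{eq.rho}
\Delta\rho^2=t\bigl(1-c^2(B-1)\bigr)=tc^2(N-B)=\Delta c^2B^2,
\qquad\text{that is,}\qquad \rho=cB.
\end{equation}

Now form the direct sum of one copy of $Z$ for each copy of $\Gamma$. Number the copies through each point by $r\in[g]$. The direct sum is then indexed by the triples $(i,r,\ell)\in[p]\times[g]\times[t]$. Let $U$ be the $B\times B$ unitary matrix with columns $B^{-1/2}h_{r,\ell}$, and conjugate the direct sum by $\rmI_p\otimes U$. The resulting $N\times N$ matrix $G$ carries $\lambda$, and so $N=mn$ for some integer $m$.

The diagonal block of $G$ at any point is $U(\rmI_g\otimes\diag(y))U^*=cA$. Next take points $i\neq i'$. They are adjacent in exactly one copy of $\Gamma$, and by Definition~\ref{def.patch}(ii) no other copy contributes to the $(i,i')$ block. Suppose that this copy has number $r$ at $i$ and number $r'$ at $i'$, and that $i$ and $i'$ play the roles of the vertices $x$ and $x'$. The $(k,k')$ entry of the block is
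\begin{equation*}
\frac1B\sum_{\ell,\ell'=1}^t h_{r,\ell}(k)\,Z_{x,x'}(\ell,\ell')\,\overline{h_{r',\ell'}(k')}
=\frac1B\,h_{r,1}(k)\,\overline{h_{r',1}(k')}\;\sigma^\rmT Z_{x,x'}\sigma'
\end{equation*}
for some $\sigma,\sigma'\in\set{\pm1}^t$. By~\eqref{eq.rho}, it has modulus $c$. Therefore $G$ has zero diagonal and all its other entries have modulus $c$. Each sufficiently large $L$ gives a different $m$.
\end{proof}

\section{Constructing patches of a given spectrum}

We now prove Theorem~\ref{thm.patch}. Call two complex numbers $\zeta$ and $\zeta'$ \textit{perpendicular} if $\mathrm{Re}(\zeta\overline{\zeta'})=0$. In that case
\begin{equation}
\label{eq.pythagoras}
\abs{\pm\zeta\pm\zeta'}^2=\abs{\zeta}^2+\abs{\zeta'}^2
\end{equation}
for all choices of signs. This identity lets us add the squared moduli of two entries without changing the spectrum that a matrix carries. The next lemma arranges for it to apply at every position at once. For a finite ordered set $V$, we let $E(V)$ denote the set of its two-element subsets.

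\begin{lemma}
\label{lem.merge}
Let $\set{X^z}_{z\in\calZ}$ be a finite family of matrices that are indexed by $V$ and carry $\lambda$. For each $e\in E:=E(V)$, let a perfect matching of $\calZ$ be given. Let $k$ be sufficiently large in terms of $\abs{V}$ and $\abs{\calZ}$. Put $\Omega:=\calZ\times\set{\pm1}^k$, let $q$ be the least power of four with $q\geq\abs{\Omega}/2$, and put $\calA:=\bbZ_q^E$. Then there are matrices $\set{W^\omega}_{\omega\in\Omega}$, indexed by $V\times\calA$ and carrying $\lambda$, with the following properties.
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item If $\omega$ has first coordinate $z$, then the $(a,a)$ block of $W^\omega$ is $X^z(a,a)\rmI$.
\item Let $e=\set{a,b}$ with $a<b$, and consider a position $((a,\alpha),(b,\alpha'))$. If $\alpha_e-\alpha'_e$ is not among the residues $1,\dotsc,\abs{\Omega}/2$, then every $W^\omega$ vanishes there. Otherwise, every $W^\omega$ vanishes there apart from two, whose indices have first coordinates $z$ and $z'$ that are matched for $e$. Their entries are perpendicular, with squared moduli
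\begin{equation*}
\frac{q}{\abs{\calA}}\abs{X^z(a,b)}^2\qquad\text{and}\qquad\frac{q}{\abs{\calA}}\abs{X^{z'}(a,b)}^2.
\end{equation*}
\end{enumerate}
\end{lemma}

The proof is in Appendix~A. A first consequence is that squared moduli can be averaged.

\begin{lemma}
\label{lem.average}
Let $X^1,\dotsc,X^{2^j}$ be indexed by $V$, carry $\lambda$, and have a common diagonal $w$. There is a set $\calA_1$, whose size is a power of two depending only on $\abs{V}$ and $j$, and a matrix indexed by $V\times\calA_1$ that carries $\lambda$ and has the following form. Its $(a,a)$ block is $w(a)\rmI$. For $a\neq b$, every entry of its $(a,b)$ block has squared modulus
\begin{equation*}
\frac1{\abs{\calA_1}}\cdot\frac1{2^j}\sum_{z=1}^{2^j}\abs{X^z(a,b)}^2.
\end{equation*}
\end{lemma}

\begin{proof}
For $j=1$, apply Lemma~\ref{lem.merge} with $\calZ=\set{1,2}$ and $k$ even, so that $q=\abs{\Omega}/2$. Conjugate $\bigoplus_\omega W^\omega$ by a normalized real Hadamard matrix acting on the index $\omega$, and let $\calA_1:=\calA\times\Omega$. The diagonal blocks remain $w(a)\rmI$. By~\eqref{eq.pythagoras}, each entry of the $(a,b)$ block has squared modulus
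\begin{equation*}
\frac{q}{\abs{\Omega}^2\abs{\calA}}\bigl(\abs{X^1(a,b)}^2+\abs{X^2(a,b)}^2\bigr)
=\frac{\abs{X^1(a,b)}^2+\abs{X^2(a,b)}^2}{2\abs{\calA_1}}.
\end{equation*}
For $j>1$, apply induction to each half of the list, and then apply the case $j=1$ to the two resulting matrices.
\end{proof}

Averaging produces only dyadic weights. To obtain exact equalities we also need a continuous operation, which splits each squared modulus in any proportion we like.

\begin{lemma}
\label{lem.split}
Let $X$ be indexed by $V$ and carry $\lambda$, and choose an angle $\psi_e$ for each $e\in E(V)$. There is a matrix indexed by $V\times\set{0,1}^{E(V)}$ that carries $\lambda$, has $(a,a)$ block $X(a,a)\rmI$, and has the following entries for each $e=\set{a,b}$. The entry at $((a,\alpha),(b,\alpha'))$ vanishes unless $\alpha_f=\alpha'_f$ for all $f$ disjoint from $e$. When this condition holds, its squared modulus is
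\begin{equation*}
4^{2-\abs{V}}\abs{X(a,b)}^2\cdot\begin{cases}\cos^2\psi_e,&\alpha_e=\alpha'_e,\\ \sin^2\psi_e,&\alpha_e\neq\alpha'_e.\end{cases}
\end{equation*}
\end{lemma}

\begin{proof}
Let $H=\frac1{\sqrt2}\left[\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right]$. For $f=\set{a',b'}$ with $a'<b'$, define $O^f_{a'}:=H$ and $O^f_{b'}:=\diag(e^{\rmi\psi_f},e^{-\rmi\psi_f})H$, and let $O^f_a:=\rmI_2$ for all other $a$. Put $O_a:=\bigotimes_fO_a^f$. The matrix with blocks $X(a,b)O_a^*O_b^{}$ is unitarily equivalent to $X\otimes\rmI$. For $e=\set{a,b}$ with $a<b$, the factor of $O_a^*O_b^{}$ indexed by $e$ is
\begin{equation*}
\begin{bmatrix}\cos\psi_e&\rmi\sin\psi_e\\ \rmi\sin\psi_e&\cos\psi_e\end{bmatrix}.
\end{equation*}
The $2(\abs{V}-2)$ factors with $\abs{f\cap e}=1$ have all entries of modulus $2^{-1/2}$, and the remaining factors are $\rmI_2$.
\end{proof}

These operations will be applied to a sparse and continuous family of Schur-Horn matrices. Let
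\begin{equation*}
V_0:=[2n]\times[t].
\end{equation*}
We call the $2n$ sets $\set{i}\times[t]$ the \textit{parts} of $V_0$. A pair of elements of $V_0$ is \textit{crossing} if they lie in different parts. The following is proved in Appendix~B.

\begin{lemma}
\label{lem.seed}
Let $\lambda^0\in\Lambda_n$. For all $\lambda\in\Lambda_n$ near $\lambda^0$ and all $w\in\bbR^{V_0}$ near $0$ with sum zero, there is a matrix $X[\lambda,w]$, indexed by $V_0$ and continuous in $(\lambda,w)$, that carries $\lambda$, has diagonal $w$, and vanishes at all off-diagonal positions that are not crossing.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm.patch}]
Let $\calG$ be the group of all permutations of $V_0$ that map parts to parts. It has order $(2n)!\,t^{2n}$, and it is transitive both on $V_0$ and on ordered crossing pairs. Given $y\in\bbR^t$ with sum zero, define $\hat y\in\bbR^{V_0}$ by $\hat y(i,\ell):=y_\ell$.

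\smallskip
\textit{Step 1: nearly equal moduli.} Fix $\lambda^0\in\Lambda_n$. For $(\lambda,y)$ near $(\lambda^0,0)$ and $\gamma\in\calG$, let
\begin{equation*}
X^\gamma(a,b):=X[\lambda,\hat y\circ\gamma^{-1}](\gamma a,\gamma b).
\end{equation*}
Each $X^\gamma$ carries $\lambda$, has diagonal $\hat y$, and is otherwise supported on crossing pairs. For a probability vector $\pi$ on $\calG$, put
\begin{equation*}
\mu(a,b):=\sum_{\gamma\in\calG}\pi(\gamma)\abs{X^\gamma(a,b)}^2,
\end{equation*}
and let $\bar\mu$ be the mean of $\mu$ over crossing pairs. When $(\lambda,y)=(\lambda^0,0)$ and $\pi$ is uniform, transitivity makes $\mu$ constant on crossing pairs. The constant is positive since $X[\lambda^0,0]\neq0$. By continuity, there is a $\pi$ with dyadic rational entries such that
\begin{equation}
\label{eq.near}
\abs{\mu(a,b)-\bar\mu}<\frac{\bar\mu}{2\abs{\calG}}\qquad\text{for all crossing pairs }\set{a,b}
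\end{equation}
throughout a neighborhood of $(\lambda^0,0)$. Finitely many such neighborhoods cover $\Lambda_n\times\set{0}$. We fix $\delta>0$ so that they cover all $(\lambda,y)$ with $\norm{y}<\delta$, and we fix a common denominator $2^j$ for the corresponding vectors $\pi$.

From now on, fix such a pair $(\lambda,y)$. Apply Lemma~\ref{lem.average} to the list in which $X^\gamma$ occurs $2^j\pi(\gamma)$ times. This gives a matrix $Y$ indexed by $V_1:=V_0\times\calA_1$. For $\gamma\in\calG$, define
\begin{equation*}
Y^\gamma((a,\alpha),(b,\alpha')):=Y((\gamma a,\alpha),(\gamma b,\alpha')).
\end{equation*}
The diagonal entries of $Y^\gamma$ over $a$ equal $\hat y(\gamma a)$. Its entries over a crossing pair $\set{a,b}$ have squared modulus $\mu(\gamma a,\gamma b)/\abs{\calA_1}$. All its other entries vanish.

\smallskip
\textit{Step 2: pairs with exactly equal sums.} Enumerate $\calG$ as $\gamma_1,\dotsc,\gamma_K$, where $K=\abs{\calG}$ is even, and read indices modulo $K$. Fix $e\in E(V_1)$ lying over a crossing pair, and let $\nu_z$ be the squared modulus of $Y^{\gamma_z}$ at $e$. By transitivity, the mean of the $\nu_z$'s is $\nu:=\bar\mu/\abs{\calA_1}$, regardless of $e$. By~\eqref{eq.near}, $\sum_z\abs{\nu_z-\nu}\leq\nu/2$. The numbers
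\begin{equation*}
r_z:=\frac\nu2+\sum_{z'=1}^z(\nu_{z'}-\nu),\qquad l_z:=\nu-r_{z-1}
\end{equation*}
are therefore nonnegative and $K$-periodic, and they satisfy
\begin{equation}
\label{eq.chain}
l_z+r_z=\nu_z,\qquad r_z+l_{z+1}=\nu.
\end{equation}
Choose an angle $\psi_{e,z}$ so that $(\nu_z\cos^2\psi_{e,z},\,\nu_z\sin^2\psi_{e,z})$ equals $(r_z,l_z)$ for even $z$, and equals $(l_z,r_z)$ for odd $z$. For all other $e\in E(V_1)$, let $\psi_{e,z}:=0$. Applying Lemma~\ref{lem.split} to $Y^{\gamma_z}$ with these angles gives a matrix $\tilde Y^{\gamma_z}$ indexed by $V_2:=V_1\times\set{0,1}^{E(V_1)}$.

Call a pair $\set{(a,\alpha),(b,\alpha')}\in E(V_2)$ \textit{live} if $e=\set{a,b}$ lies over a crossing pair and $\alpha_f=\alpha'_f$ for all $f$ disjoint from $e$. The live pairs form a regular graph of positive degree on $V_2$, and every $\tilde Y^\gamma$ vanishes at all other pairs. To each live pair we attach a perfect matching of $\calG$. If $\alpha_e=\alpha'_e$, match $\gamma_z$ with $\gamma_{z+1}$ for even $z$. Otherwise, do so for odd $z$. By~\eqref{eq.chain}, at every live pair, the squared moduli of any two matched matrices add up to the same number
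\begin{equation*}
\tau:=4^{2-\abs{V_1}}\nu.
\end{equation*}

\smallskip
\textit{Step 3: forming the patch.} Apply Lemma~\ref{lem.merge} to $\set{\tilde Y^\gamma}_{\gamma\in\calG}$, using these matchings at live pairs and arbitrary ones elsewhere. By Seberry's theorem we may choose $k$, depending only on $n$ and $t$, so that
\begin{equation*}
h:=\abs{\Omega}/t=(2n)!\,t^{2n-1}2^k
\end{equation*}
is the order of a real Hadamard matrix. The matrix $\bigoplus_\omega W^\omega$ is indexed by $V_2\times\calA\times\Omega$.

Fix $(x,\alpha)\in V_2\times\calA$, with $x$ lying over $a\in V_0$. If $\omega$ has first coordinate $\gamma$, then the diagonal entry at $(x,\alpha,\omega)$ is $y_\ell$, where $\ell$ is the second coordinate of $\gamma a$. Sort $\Omega$ into $t$ classes according to $\ell$. Since $\calG$ is transitive on $V_0$, each class has size $h$. Conjugate by a normalized real Hadamard matrix on each class, and do this for every $(x,\alpha)$. The result $Z$ carries $\lambda$. We index it by $(x,\alpha,\beta,\ell)\in V_2\times\calA\times[h]\times[t]$ and view it as an array of $t\times t$ blocks.

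Let $\Gamma$ have vertex set $V_2\times\calA\times[h]$. For $x<x'$, join $(x,\alpha,\beta)$ to $(x',\alpha',\beta')$ when $e=\set{x,x'}$ is live and $\alpha_e-\alpha'_e\in\set{1,\dotsc,\abs{\Omega}/2}$. This graph is regular of positive degree, and it does not depend on $\lambda$ or $y$. Its number of vertices is $n(2n)!$ times a power of two.

Each Hadamard matrix acted on a scalar principal submatrix, so Lemma~\ref{lem.merge} gives conditions (i) and (ii) of Definition~\ref{def.patch}. The block at an edge of $\Gamma$ is the sum of two matrices, each supported on a single entry. These entries are $\pm\zeta/h$ and $\pm\zeta'/h$, where $\zeta$ and $\zeta'$ are perpendicular and $\abs{\zeta}^2+\abs{\zeta'}^2=q\tau/\abs{\calA}$. By~\eqref{eq.pythagoras}, condition (iii) holds with $\rho^2=q\tau/(h^2\abs{\calA})$.
\end{proof}

\section{Constructing signature matrices with many bundles}

It remains to prove Theorem~\ref{thm.bundled}. We start with one real signature matrix and enlarge it without bound while keeping the size of the bundles fixed. The starting matrix is a variant of the Kirkman construction of~\cite{JMF}.

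\begin{lemma}
\label{lem.base}
For every positive integer $u$, there exist a power of two $t_0$, a real signature matrix $A_0$ of order $ut_0$, a vector $\theta\in\bbR^{t_0}$, and an orthogonal basis $\set{f_{d,\ell}}_{d\in[u],\,\ell\in[t_0]}$ of $\pm1$ vectors such that $A_0f_{d,\ell}=\theta_\ell f_{d,\ell}$.
\end{lemma}

\begin{proof}
By Seberry's theorem, there is a real Hadamard matrix of some order $h=2^ju$. Partition the edges of the complete graph on $2h$ points into perfect matchings, with adjacency matrices $P_1,\dotsc,P_{2h-1}$. Let $P_0:=\rmI$, and let $P_k:=0$ for $k\geq2h$. Take a power of two $q\geq2h$ and an orthogonal basis $\chi_0,\dotsc,\chi_{q-1}$ of $\pm1$ vectors in $\bbR^q$. Then
\begin{equation*}
A_0:=\sum_{k=0}^{q-1}P_k\otimes\chi_k^{}\chi_k^\rmT-\rmI
\end{equation*}
is a real signature matrix of order $2hq$. Up to a permutation, each $P_k$ has the form $\rmI_h\otimes Q$, where $Q$ is $\rmI_2$, $0$ or $\left[\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right]$. Hence $P_k$ has an orthogonal basis of $\pm1$ eigenvectors $f$, and its multiplicities are divisible by $h$. The vectors $f\otimes\chi_k$ form an orthogonal eigenbasis for $A_0$ in which every multiplicity is divisible by $u$. Deal these vectors into $u$ lists having the same eigenvalues.
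\end{proof}

The enlargement comes from splitting an arbitrarily large complete graph into a fixed number of pieces, each of which supports a matrix with only two eigenvalues.

\begin{lemma}
\label{lem.weighing}
Let $b,L\geq1$, let $W:=(\bbF_2^{2b})^L$, and let $\kappa^2:=\sum_{k=0}^{L-1}4^{bk}$. For every nonzero $d\in\bbF_2^{2b}$, there is a self-adjoint matrix $K_d$, indexed by $W$, such that:
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item $\abs{K_d(w,w')}=1$ if $w\neq w'$ and the last nonzero one of the $L$ coordinates of $w+w'$ equals $d$, and $K_d(w,w')=0$ otherwise;
\item $\bbC^W$ has an orthogonal basis of unimodular vectors that come in pairs $g^+,g^-$, where $K_dg^\pm=\pm\kappa g^\pm$ and every entry of $g^-$ is $\pm1$ times the corresponding entry of $g^+$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P:=\bbF_2^b$. Identify $\bbF_2^{2b}$ linearly with $P\times P$ in such a way that $d=(p_0,0)$, and fix a linear functional $\xi:P\to\bbF_2$ with $\xi(p_0)=1$. Put $J:=P^L$, so that $\abs{W}=\abs{J}^2$. By induction on $L$, we construct a matrix $K=K_d$ satisfying (i), together with the following data:
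\begin{itemize}
\item[(a)] linear surjections $\Phi_j:W\to J$, one for each $j=(j_1,\dotsc,j_L)\in J$, such that the $k$th coordinate of $\Phi_j$ depends on $j$ only through $j_1,\dotsc,j_{k-1}$;
\item[(b)] an element $\varepsilon\in W$ such that $\varepsilon_j:=\Phi_j(\varepsilon)$ is nonzero for all $j$;
\item[(c)] an orthonormal basis $\set{v_{j,x}}_{j,x\in J}$ such that $v_{j,x}$ has modulus $\abs{J}^{-1/2}$ on $\Phi_j^{-1}(x)$, vanishes elsewhere, and satisfies $Kv_{j,x}=\kappa v_{j,x+\varepsilon_j}$.
\end{itemize}
Given such data, we choose for each $j$ a character $s_j:J\to\set{\pm1}$ with $s_j(\varepsilon_j)=-1$.

For $L=1$, let $K$ be translation by $d$, let $\varepsilon:=d$, and let $\Phi_j(z,z'):=z$. Define $v_{j,x}(z,z')$ to be $\abs{P}^{-1/2}(-1)^{j\cdot z'}$ when $z=x$, and zero otherwise.

Now suppose the data are given for $L$. Define a unitary matrix $T$ by
\begin{equation*}
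Tv_{j,x}:=s_j(x)\,v_{j,x+j+\varepsilon_j}.
\end{equation*}
In the expansion $T=\sum_{j,x}s_j(x)v_{j,x+j+\varepsilon_j}^{}v_{j,x}^*$, the term $(j,x)$ contributes to the entry $(w,w')$ exactly when $x=\Phi_j(w')$ and
\begin{equation}
\label{eq.triangular}
\Phi_j(w+w'+\varepsilon)=j.
\end{equation}
By (a), equation~\eqref{eq.triangular} determines $j_1$, then $j_2$, and so on, and so it has exactly one solution $j$. Thus every entry of $\abs{J}T$ has modulus one.

Let $W':=W\times P\times P$. We define $K'$ to be the direct sum, over all $z\in\ker\xi$ and $z'\in P$, of copies of
\begin{equation}
\label{eq.block}
\begin{bmatrix}K&\abs{J}T^*\\ \abs{J}T&K\end{bmatrix}
\qquad\text{acting on}\qquad
\bigl(W\times\set{(z,z')}\bigr)\cup\bigl(W\times\set{(z+p_0,z')}\bigr).
\end{equation}
Then $K'$ satisfies (i). The vectors
\begin{equation*}
e_{j,x}^\sigma:=\frac1{\sqrt2}\begin{bmatrix}v_{j,x}\\ \rmi\sigma v_{j,x+j}\end{bmatrix},\qquad j,x\in J,\quad \sigma=\pm1,
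\end{equation*}
form an orthonormal basis of $\bbC^W\oplus\bbC^W$. Since $T^*v_{j,x+j}=-s_j(x)v_{j,x+\varepsilon_j}$, the matrix in~\eqref{eq.block} acts on them by
\begin{equation}
\label{eq.action}
e_{j,x}^\sigma\longmapsto\bigl(\kappa-\rmi\sigma\abs{J}s_j(x)\bigr)\,e_{j,x+\varepsilon_j}^\sigma.
\end{equation}
This coefficient has modulus $\kappa':=(\kappa^2+4^{bL})^{1/2}$, as required for $L+1$.

There are $\abs{P}$ pairs $(\sigma,\chi)$ consisting of a sign and a character of $\ker\xi$. Label them by the elements $j'\in P$. For $(j,j')\in J\times P$ and $(x',x)\in P\times J$, define $v'_{(j,j'),(x',x)}$ as follows. On the summand of~\eqref{eq.block} indexed by $(z,z')$, it equals $(2/\abs{P})^{1/2}\chi(z)e_{j,x}^\sigma$ if $z'=x'$, and zero otherwise. These vectors form an orthonormal basis of $\bbC^{W'}$. Each has constant modulus on its support, which is the fiber over $(x',x)$ of the linear surjection
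\begin{equation*}
\Phi'_{(j,j')}(w,z,z'):=\bigl(z',\ \Phi_j(w)+\xi(z)j\bigr).
\end{equation*}
The first coordinate of this map is independent of $(j,j')$, and its $(k+1)$st coordinate depends only on $j_1,\dotsc,j_k$. This gives (a). Taking $\varepsilon':=(\varepsilon,0,0)$ gives (b). By~\eqref{eq.action}, $K'$ interchanges the new basis vectors in the pairs prescribed by (c), up to two conjugate scalars of modulus $\kappa'$. Multiplying one vector of each pair by a phase gives (c), and completes the induction.

Finally, we deduce (ii) from (c). Fix $j$, and let $J^+:=\set{x\in J:s_j(x)=1}$. For each row $\phi$ of a discrete Fourier matrix with unimodular entries indexed by $J^+$, put
\begin{equation*}
g^\pm:=\abs{J}^{1/2}\sum_{x\in J^+}\phi(x)\,(v_{j,x}\pm v_{j,x+\varepsilon_j}).
\end{equation*}
The fibers of $\Phi_j$ partition $W$, so $g^\pm$ is unimodular and $g^-(w)=s_j(\Phi_j(w))g^+(w)$. By (c), we have $Kg^\pm=\pm\kappa g^\pm$, and these vectors form an orthogonal basis as $j$ and $\phi$ vary.
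\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.bundled}]
Apply Lemma~\ref{lem.base} with $u=4^b-1$, and identify $[u]$ with the set of nonzero $d\in\bbF_2^{2b}$. Let $t:=2t_0$, which does not depend on $L$. With $K_d$ as in Lemma~\ref{lem.weighing}, define
\begin{equation*}
A:=\rmI_W\otimes A_0+\sum_{d\neq0}K_d\otimes f_{d,1}^{}f_{d,1}^\rmT.
\end{equation*}
Its diagonal blocks equal $A_0$. Each of its other blocks receives a contribution from exactly one $d$, and that contribution has unimodular entries. Hence $A$ is a signature matrix.

For each $d$ and each of the $\abs{W}/2$ pairs $g^\pm$ belonging to $K_d$, consider the $t$ unimodular vectors $g^\pm\otimes f_{d,\ell}$, $\ell\in[t_0]$. They agree entrywise up to sign. They are eigenvectors of $A$, with eigenvalues $\theta_1\pm ut_0\kappa$ when $\ell=1$ and $\theta_\ell$ when $\ell>1$. This list of eigenvalues is the same for every $d$ and every pair. Taken together, the vectors form an orthogonal basis. Thus $A$ has $u\abs{W}/2=2^{2bL-1}u$ bundles of size $t$.
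\end{proof}

\appendix

\section{Proof of Lemma~\ref{lem.merge}}

We first adjust phases so that matched entries are perpendicular, and then move different matched pairs to different positions.

For $e=\set{a,b}$ with $a<b$, choose real numbers $\varphi_{e,z}$ such that $X^z(a,b)=\abs{X^z(a,b)}\exp(\rmi\varphi_{e,z})$. Let $\pi_e(z)$ denote the partner of $z$ in the matching for $e$. Given a pair $f=\set{a',b'}$ with $a'<b'$, an angle $\psi$ and a sign $s$, we define two functions $\vartheta:V\to\bbR$, both vanishing outside $f$:
\begin{equation*}
\text{active:}\quad \vartheta(a')=\tfrac12s\psi,\quad\vartheta(b')=-\tfrac12s\psi;
\qquad\qquad
\text{idle:}\quad \vartheta(a')=\vartheta(b')=\tfrac12s\psi.
\end{equation*}
Conjugation by $\diag(\exp(\rmi\vartheta))$, which we call a \textit{twist}, adds $\vartheta(a)-\vartheta(b)$ to the phase at $e$. If $e=f$, this increment is $s\psi$ for an active twist and $0$ for an idle one. If $e\neq f$ and $s$ is uniformly random, then the increment has the same distribution for both kinds of twist. Indeed, it is uniform on $\pm\psi/2$ when $e$ meets $f$, and it is $0$ otherwise.

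Let $k\geq1+\abs{E}(\abs{\calZ}+1)$. For $\omega\in\Omega$ with first coordinate $z$, we obtain $X^\omega$ from $X^z$ by the following operations, each of which uses a different one of the $k$ signs in $\omega$.
\begin{enumerate}
\item Take the entrywise conjugate or not, according to the first sign.
\item For each $f\in E$ and $z'\in\calZ$, twist at $f$ with angle $\varphi_{f,z'}$. The twist is active if $z'=\pi_f(z)$, and idle otherwise.
\item For each $f\in E$, apply an active twist at $f$ with angle $\pi/4$.
\end{enumerate}
The matrix $X^\omega$ carries $\lambda$ and has the same diagonal and entrywise moduli as $X^z$. For fixed $z$ and uniformly random signs, its phase at $e$ is distributed as
\begin{equation*}
\pm\varphi_{e,z}\pm\varphi_{e,\pi_e(z)}\pm\tfrac\pi4+R_e.
\end{equation*}
Here the four terms are independent, and $R_e$, which collects the twists at pairs $f\neq e$, has a distribution that does not depend on $z$. So the phase has the same distribution for $z$ as for $\pi_e(z)$. Modulo $\pi$, this distribution is invariant under adding $\pi/2$, because of the term $\pm\pi/4$. Consequently there is a bijection between $\set{z}\times\set{\pm1}^k$ and $\set{\pi_e(z)}\times\set{\pm1}^k$ under which the phases at $e$ differ by $\pi/2$ modulo $\pi$. Choosing one such bijection for each matched pair in $\calZ$ partitions $\Omega$ into pairs whose entries at $e$ are perpendicular. Number these pairs $1,\dotsc,\abs{\Omega}/2$, and let $j_e(\omega)$ be the number of the pair containing $\omega$.

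Next, take $k$ large enough that $q\geq2\abs{V}$, and choose real unbiased bases $\set{B_a}_{a\in V}$ of $\bbR^q$. Let $C$ be the cyclic shift on $\bbZ_q$, so that $C^j(\beta,\beta')=1$ exactly when $\beta-\beta'=j$. For $f=\set{a',b'}$ with $a'<b'$, define
\begin{equation*}
O_{b'}^{f,\omega}:=B_{a'}C^{j_f(\omega)},\qquad O_a^{f,\omega}:=B_a\quad(a\neq b').
\end{equation*}
Put $O_a^\omega:=\bigotimes_{f\in E}O_a^{f,\omega}$, and let $W^\omega$ be the matrix with blocks $X^\omega(a,b)(O_a^\omega)^\rmT O_b^\omega$. It is unitarily equivalent to $X^\omega\otimes\rmI$, and it satisfies (i).

For $e=\set{a,b}$ with $a<b$, the factor of $(O_a^\omega)^\rmT O_b^\omega$ indexed by $e$ is $C^{j_e(\omega)}$. Every other factor compares two different unbiased bases, up to reordering, and so has all entries $\pm q^{-1/2}$. Therefore
\begin{equation*}
W^\omega((a,\alpha),(b,\alpha'))=
\begin{cases}\pm q^{(1-\abs{E})/2}X^\omega(a,b),&\alpha_e-\alpha'_e=j_e(\omega),\\0,&\text{otherwise.}\end{cases}
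\end{equation*}
Since $\abs{\Omega}/2\leq q$, different pairs have different numbers modulo $q$. Real factors preserve perpendicularity, and so (ii) follows. \qed

\section{Proof of Lemma~\ref{lem.seed}}

We first treat $n\times n$ matrices. The entries of $\lambda^0$ can be ordered so that $\sum_k\lambda^0_ke^{2\pi\rmi k/n}\neq0$, since swapping two unequal entries changes this sum. The circulant matrix $C_0$ with these eigenvalues has zero diagonal, and $C_0(a,a+1)\neq0$ for all $a$. Let $S$ be skew-adjoint and supported on the positions $(a,a+1)$ and $(a+1,a)$. The derivative at $s=0$ of the diagonal of $e^{sS}C_0e^{-sS}$ is
\begin{equation*}
2\,\mathrm{Re}\bigl(S(a,a+1)\,C_0(a+1,a)\bigr)(\delta_a-\delta_{a+1}),
\end{equation*}
where $\delta_a$ is the $a$th standard basis vector. Such vectors span the space of vectors with sum zero. By the implicit function theorem, for all $\lambda\in\Lambda_n$ near $\lambda^0$ and all $p\in\bbR^n$ with sum zero in an open neighborhood of $0$, there is a self-adjoint matrix $C[\lambda,p]$ with spectrum $\lambda$ and diagonal $p$ that depends continuously on $(\lambda,p)$. Fix $\epsilon>0$ so small that $\epsilon(\delta_n-\delta_1)$ lies in this neighborhood.

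Identify $V_0$ with $\bbZ_{2nt}$ in such a way that the parts are the residue classes modulo $2n$. Divide $\bbZ_{2nt}$ into the $2t$ intervals $I_k:=\set{(k-1)n+1,\dotsc,kn}$. Given $w$ with sum zero, let $\Sigma_k:=\sum_{a=1}^{kn}w(a)$, so that $\Sigma_0=\Sigma_{2t}=0$. Define $\tilde w$ by
\begin{equation*}
\tilde w(kn):=w(kn)-\Sigma_k+\epsilon,\qquad\tilde w(kn+1):=w(kn+1)+\Sigma_k-\epsilon,
\end{equation*}
and by $\tilde w(a):=w(a)$ elsewhere. The restriction $p_k$ of $\tilde w$ to $I_k$ has sum zero, and it tends to $\epsilon(\delta_n-\delta_1)$ as $w\to0$. For small $w$ we may therefore form $\bigoplus_kC[\lambda,p_k]$, which carries $\lambda$ and has diagonal $\tilde w$.

The pairs $\set{kn,kn+1}$ are disjoint, and on each of them this direct sum has a diagonal principal submatrix. Conjugate by a rotation of each such coordinate plane, through the angle $\beta_k\in(0,\pi/2)$ given by
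\begin{equation*}
\cos^2\beta_k=\frac{w(kn)-\tilde w(kn+1)}{\tilde w(kn)-\tilde w(kn+1)}.
\end{equation*}
The right-hand side equals $1/2$ at $w=0$, so $\beta_k$ is well defined and continuous for small $w$. The rotation changes the diagonal entry at $kn$ to $w(kn)$. As it preserves the sum of the two diagonal entries, it changes the one at $kn+1$ to $w(kn+1)$. Let $X[\lambda,w]$ be the resulting matrix.

After these rotations, the $k$th summand is supported on the rows and columns indexed by $I_k$ and its two neighboring indices. These are $n+2\leq2n$ consecutive indices, and so they lie in distinct parts. Hence every nonzero off-diagonal entry of $X[\lambda,w]$ is at a crossing pair. \qed

\end{document}
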